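\documentclass[11pt]{article}

\usepackage[paper=a4paper,left=32mm,right=32mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\inv}{^{-1}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pH}{\textsf{pH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\title{Global Stability of Linear PID Control \\ for Robot Manipulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

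\begin{document}

\maketitle

\begin{abstract}
We ask whether a rigid robot arm with revolute joints can be globally stabilized by a linear PID controller with positive definite gain matrices.
By making a prescribed Hamiltonian solve an algebraic Riccati equation, we obtain such a controller for every arm with two joints.
For an open set of arms with three joints, which contains spherical wrists, we prove that every choice of gains admits an exponentially diverging solution, even if further linear dynamics are added to the controller.
As a consequence, global PID regulation is possible for all arms with $n$ joints if and only if $n\leq 2$.
\end{abstract}

\section{Introduction}

Moving a robot arm to a prescribed position is a basic task in control.
A proportional-derivative (PD) law with exact gravity compensation achieves this from every initial state~\cite{TakA81}.
When gravity and loads are not known exactly, the standard remedy is to add the integral of the position error.
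The result is the linear PID controller used throughout industrial robotics.

The stability theory of this controller goes back to Arimoto and Miyazaki~\cite{AriM84}.
Local and semiglobal results are available~\cite{AlvCK00,KelSL05,OrtLK95}, in which the gains depend on a bound for the initial state.
Whether fixed gains can work for all initial states is a long-standing question.
The difficulty lies in the Coriolis and centrifugal forces, which are quadratic in the velocity and hence not covered by the global theory for Lipschitz nonlinearities~\cite{ZhaG22}.
Global results have been obtained by changing the controller, for instance through a nonlinear integrator~\cite{Kel98}, model-based nonlinear terms~\cite{RomDO13}, or an integrator that is switched on after a transient~\cite{LorLN00}.

The closest work known to us is a recent preprint by Zhao, Zhu and Guo~\cite{ZhaZG26}, which we quote from memory and on which no proof below depends.
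It treats scalar gains, proves global regulation for one degree of freedom, and constructs a larger model that satisfies the usual structural bounds and for which all scalar gains fail.
This does not decide the question for gain matrices, even diagonal ones.
Moreover, the structural bounds alone do not imply that a model describes a chain of rigid bodies.

We settle the question for gain matrices and rigid serial arms.
Theorem~\ref{thm:two} shows that every arm with two revolute joints is globally stabilized by a linear PID controller.
Theorems~\ref{thm:div} and~\ref{thm:wrist} give an open set of arms with three revolute joints for which this is impossible.
The second statement allows arbitrary proportional and derivative gains, any positive definite integral gain, and any additional linear dynamics that retain such integral action.

The formulation of Proposition~\ref{prop:riccati} parallels an idea that Breiten and Karsai~\cite{BreK22} use for $\mathcal{H}_\infty$ control of port-Hamiltonian (\pH) systems, see also~\cite{BreMS22,LozJ88}.
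They choose the weights of a Riccati equation so that a given Hamiltonian provides its solution.
The associated gain is then collocated, and stability follows from an energy balance.
The proposition concerns a PID loop in which the varying inverse inertia acts as the collocated gain, so that its variation only changes the dissipation.
For the negative result, we use the energy balance of the arm.
A controller with integral action is not \pH, and it delivers power along slow spirals.
We prescribe such a spiral and show that the arm can follow it.
This step needs a second tool, namely the steering of slow variables by switching between hyperbolic periodic orbits, which we adapt from work on Hamiltonian systems by Gelfreich and Turaev~\cite{GelT08} and Br\"annstr\"om and Gelfreich~\cite{BraG08}.

Section~\ref{sec:prelim} introduces the model and proves two auxiliary results.
Section~\ref{sec:main} contains the problem formulation, the design for two joints, and a criterion for divergence.
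In Section~\ref{sec:wrist}, we verify this criterion for a spherical wrist.
Section~\ref{sec:conclusion} lists some remaining questions.

\subsubsection*{Notation}
The Euclidean norm is $|\cdot|$, and $\TT=\RR/2\pi\mathbb{Z}$.
For symmetric matrices, $\succ$ and $\succeq$ refer to the definite and semi-definite order.
A dot denotes the time derivative, and a prime the derivative of a function of one angle.
The stable and unstable manifolds of a periodic orbit $\Gamma$ are $W^s(\Gamma)$ and $W^u(\Gamma)$.

\section{Preliminaries}\label{sec:prelim}

An \emph{arm} is a serial chain of rigid bodies with a fixed base and $n$ actuated revolute joints.
With joint angles $q\in\RR^n$, momenta $p\in\RR^n$ and torques $u\in\RR^n$, its equations are
\begin{equation}\label{eq:arm}
    \dot q = M(q)\inv p,\qquad \dot p=-\nabla_q T(q,p)-g(q)+u,\qquad T(q,p)=\tfrac12 p\tp M(q)\inv p,
\end{equation}
see, e.g.,~\cite{KelSL05}.
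Here $g=\nabla U-u_0$, where $U$ is the gravitational potential and $u_0$ is a constant load.
The inertia matrix $M\succ0$ and $U$ are smooth and $2\pi$-periodic in every angle.
Turning the whole arm about its first axis does not change the kinetic energy, so $M$ is independent of $q_1$.
Hence,
\begin{equation}\label{eq:balance}
    \dot T=\dot q\tp(u-g)\qquad\text{and}\qquad \dot p_1=u_1-g_1 .
\end{equation}

We measure angles from the set point, which is therefore $q=0$.
The controllers under consideration are
\begin{equation}\label{eq:ctrl}
    \dot z=\hat Az+\hat Bq,\qquad u=-\hat Cz-K_Pq-K_D\dot q,
\end{equation}
with transfer function $G(s)=sK_D+K_P+\hat C(sI-\hat A)\inv\hat B$ from $q$ to $-u$.
We say that~\eqref{eq:ctrl} has \emph{integral action} if
\begin{equation}\label{eq:integral}
    G(s)=s\inv K_I+O(1)\quad\text{as } s\to0,\qquad K_I+K_I\tp\succ0 .
\end{equation}
The PID controller is the case $\hat A=0$, $\hat B=I$, $\hat C=K_I$.
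By~\eqref{eq:balance}, the function $1+T+|q|^2+|z|^2$ grows at most exponentially in closed loop, so all solutions exist for all positive times.

\begin{remark}\label{rem:ph}
Suppose $u=-K_Pq-\hat y$, where $K_P\succ0$ and $\hat y$ is the output of a linear \pH{} system with input $\dot q$, such as a controller from~\cite{BreK22}.
Then the total energy is proper and nonincreasing, and all solutions are bounded.
In this case $G(s)/s$ is positive real.
Under~\eqref{eq:integral}, however, the Hermitian part of $G(i\omega)/(i\omega)$ is negative definite for small $\omega$.
\end{remark}

The first auxiliary result concerns the matrices
\begin{equation*}
    A=\begin{bmatrix}0&1&-1\\-1&-1&1\\-1&-1&1\end{bmatrix},\qquad
    B=\begin{bmatrix}0\\0\\1\end{bmatrix},\qquad
    Q=\begin{bmatrix}3&1&0\\1&2&0\\0&0&1\end{bmatrix}\succ0 .
\end{equation*}
A PID loop with varying inertia will have the system matrix $A-\kappa BB\tp$ with varying $\kappa$.
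The Hamiltonian $Q$ is prescribed so that $B\tp Q=B\tp$.
As in~\cite{BreK22}, we then choose the weight that makes $Q$ a Riccati solution.

\begin{proposition}\label{prop:riccati}
There is a weight $W\succeq I$ such that
\begin{equation}\label{eq:are}
    A\tp Q+QA-12\,QBB\tp Q+W=0 .
\end{equation}
For $\kappa\geq6$ we have $A-\kappa BB\tp=(J-R_\kappa)Q$ with a constant skew-symmetric $J$ and $2QR_\kappa Q\succeq I$.
In particular, if $\kappa(t)\geq6$ and $\dot x=(A-\kappa(t)BB\tp)x+d$, then
\begin{equation*}
    \tfrac{\mathrm d}{\mathrm dt}\,x\tp Qx\leq-|x|^2+2x\tp Qd .
\end{equation*}
\end{proposition}
\begin{proof}
Equation~\eqref{eq:are} holds for
\begin{equation*}
    W=\begin{bmatrix}2&0&3\\0&2&0\\3&0&10\end{bmatrix},
\end{equation*}
and $x\tp(W-I)x=(x_1+3x_3)^2+x_2^2$.
Let $J$ be the skew-symmetric part of $AQ\inv$.
By~\eqref{eq:are} and $B\tp Q=B\tp$, the factorization holds with $R_\kappa=\tfrac12Q\inv WQ\inv+(\kappa-6)BB\tp$.
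The last claim is the corresponding energy balance.
\end{proof}

The second auxiliary result concerns the motion of an arm with $n=3$ when $u=g=0$.
After dropping $q_1$, this motion defines the \emph{free flow} on the compact manifold
\begin{equation*}
    \mathcal N=\{(q_2,q_3,p)\in\TT^2\times\RR^3 \mid 2T=1\}.
\end{equation*}
The free flow preserves $p_1$, and $\mathcal N_0=\mathcal N\cap\{p_1=0\}$ is a three-dimensional manifold.
The \emph{displacement} of an orbit segment is the integral of $M\inv p$ along it, that is, the change of $q\in\RR^3$.
For a periodic orbit, we integrate over one period.

By a \emph{saddle} we mean a hyperbolic periodic orbit in $\mathcal N_0$ with one stable and one unstable multiplier.
We write $\Gamma\to\Gamma'$ if $W^u(\Gamma)$ and $W^s(\Gamma')$ have a transverse intersection in $\mathcal N_0$.
We use four standard facts, see~\cite[Chapter 6]{KatH95} for (F1)--(F3) and~\cite{Har60} for (F4).
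\begin{enumerate}[(F1)]
    \item Saddles and compact parts of their invariant manifolds depend continuously, in the $C^1$ topology, on a smooth parameter of the vector field.
    \item If $\Gamma\to\Gamma'$, then in a local section at $\Gamma'$ the manifold $W^u(\Gamma)$ contains curves that converge in $C^1$ to the local unstable curve of $\Gamma'$. The analogous statement holds in reversed time. In particular, $\to$ is transitive.
    \item Given transverse connecting orbits $\Gamma\to\Gamma'\to\Gamma$, there is a saddle $\Gamma''$ with $\Gamma\to\Gamma''\to\Gamma$ that follows each of them once and otherwise stays near $\Gamma$ and $\Gamma'$.
    \item The return map of a saddle, being a smooth planar map, is linear in suitable $C^1$ coordinates.
\end{enumerate}

We call an arm with three joints \emph{steerable} if there are saddles $\Gamma_1,\dots,\Gamma_k$ such that $\Gamma_i\to\Gamma_j$ for all $i\neq j$ and the origin is an interior point of the convex hull of their displacements.
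This property depends only on $M$.
The next result turns it into a finite list of return maps, written in the cross form of Shilnikov~\cite{Shi67}.

\begin{proposition}\label{prop:moves}
For a steerable arm, there are a local section in $\mathcal N_0$ with coordinates $(x,y)\in[-3,3]^2$ and $k$ families of orbit segments, called \emph{moves}, with the following properties.
\begin{enumerate}[(a)]
    \item The segments of move $i$ depend in a $C^1$ manner on $(\bar x,y)\in[-2,2]^2$, have positive duration, and lead from $(x,y)$ to $(\bar x,\bar y)$, where
    \begin{equation*}
        x=f_i(\bar x,y),\qquad \bar y=h_i(\bar x,y).
    \end{equation*}
    The functions $f_i,h_i$ and their first partial derivatives are bounded by $1/10$ in modulus.
    \item For every $\sigma\in\RR^3$ there is a move all of whose displacements $\Delta$ satisfy $\sigma\tp\Delta\leq-2|\sigma|$.
\end{enumerate}
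\end{proposition}
\begin{proof}
Take a section at $\Gamma_1$ in which the local stable and unstable curves are $x=0$ and $y=0$.
Fix $i$.
By (F2), $W^s(\Gamma_i)$ contains a graph $x=s_i(y)$ and $W^u(\Gamma_i)$ contains a graph $y=r_i(x)$, both over $[-2,2]$ and with $C^1$ norm below $1/20$.
By (F4), the return map at $\Gamma_i$ is $\diag(\lambda_u,\lambda_s)$ on a small square, where $|\lambda_s|<1<|\lambda_u|$.

Follow the flow forward from the first graph and backward from the second.
This gives local $C^1$ diffeomorphisms $\alpha$ and $\beta$ from neighborhoods of the graphs into the square.
On the first graph $\alpha_1=0$, and hence $\partial_x\alpha_1\neq0$.
On the second graph $\beta_2=0$, and hence $\partial_y\beta_2\neq0$.
The orbit of $(x,y)$ reaches $(\bar x,\bar y)$ after $N$ turns around $\Gamma_i$ if
\begin{equation*}
    \alpha_1(x,y)=\lambda_u^{-N}\beta_1(\bar x,\bar y),\qquad
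    \beta_2(\bar x,\bar y)=\lambda_s^{N}\alpha_2(x,y).
\end{equation*}
For large $N$, the implicit function theorem gives a solution $(x,\bar y)$ as a function of $(\bar x,y)$, and this function converges in $C^1$ to $(s_i(y),r_i(\bar x))$.
This proves (a).

The $j$th of the $N$ returns has distance $O(|\lambda_s|^j+|\lambda_u|^{j-N})$ from $\Gamma_i$.
The displacement of the segment is therefore $Na_i+O(1)$, where $a_i$ is the displacement of $\Gamma_i$.
By steerability, $\min_i\sigma\tp a_i\leq-c|\sigma|$ for some $c>0$ and all $\sigma$.
Thus (b) holds for large $N$.
\end{proof}

\section{PID Control and Global Stability}\label{sec:main}

We say that a PID controller \emph{globally regulates} an arm if, for every set point and every constant load, the equilibrium
\begin{equation*}
    q=0,\qquad p=0,\qquad z=-K_I\inv g(0)
\end{equation*}
is globally asymptotically stable.
The problem is to decide whether each arm is globally regulated by suitable positive definite gains $K_P,K_D,K_I$, which may depend on the arm.

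For two joints, the inertia matrix depends only on $q_2$, and we define
\begin{equation*}
    \mu=\frac1{2\pi}\int_0^{2\pi}\frac{M_{12}}{M_{11}}\,\mathrm dq_2,\qquad
    S=\begin{bmatrix}1&\mu\\0&1\end{bmatrix}.
\end{equation*}
In the coordinates $Sq$, the inertial coupling of the joints has mean zero.
This will allow us to bound the first loop regardless of the speed of the second joint.

\begin{example}
The planar two-link arm has $M_{11}=a_1+2a_3\cos q_2$ and $M_{12}=a_2+a_3\cos q_2$, up to a shift of the angle.
Here $\mu=\tfrac12+(a_2-\tfrac12a_1)(a_1^2-4a_3^2)^{-1/2}$.
\end{example}

\begin{theorem}[global PID control for two joints]\label{thm:two}
For every arm with two joints there is $\iota>0$ with the following property.
If $k_1$ is sufficiently large, and $k_2$ is sufficiently large in dependence on $k_1$, then the gains
\begin{equation*}
    K_P=K_D=S\tp\diag(k_1,k_2)S,\qquad K_I=S\tp\diag(k_1,\iota k_2)S
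\end{equation*}
globally regulate the arm.
\end{theorem}
\begin{proof}
The argument has three parts.
\begin{enumerate}[(i)]
    \item We diagonalize the kinetic energy.
    \item We bound the first loop by Proposition~\ref{prop:riccati}, independently of $k_2$.
    \item We find a Lyapunov function on the set where this bound holds.
\end{enumerate}
Constants $C$ depend only on the arm, and constants $C_1$ may also depend on $k_1$.
By periodicity, they can be chosen independently of the set point.

For (i), let $y=Sq$, and replace $z$, $u$ and $g$ by $Sz$, $(S\tp)\inv u$ and $(S\tp)\inv g$.
A constant shift of $z$ replaces $g$ by $g-g(0)$ and removes the load.
We then have $|g|\leq C\min\{1,|y|\}$ and
\begin{equation*}
    \dot z=y,\qquad u_1=-k_1(\dot y_1+y_1+z_1),\qquad u_2=-k_2(\dot y_2+y_2+\iota z_2).
\end{equation*}
Define functions of $y_2$ by $a=M_{11}$, $b=M_{22}-M_{12}^2/M_{11}$, and $h'=M_{12}/M_{11}-\mu$ with $h(0)=0$.
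The choice of $\mu$ makes $h$ periodic, so $|h|\leq C\min\{1,|y_2|\}$.
With $\vartheta=y_1+h(y_2)$ we get $2T=a\dot\vartheta^2+b\dot y_2^2$.
Lagrange's equations in the coordinates $(\vartheta,y_2)$ are
\begin{equation}\label{eq:lagrange}
    \tfrac{\mathrm d}{\mathrm dt}(a\dot\vartheta)=u_1-g_1,\qquad
    \sqrt b\,\tfrac{\mathrm d}{\mathrm dt}(\sqrt b\,\dot y_2)=u_2+\nu,
\end{equation}
where $\nu=\tfrac12a'\dot\vartheta^2-g_2-h'(u_1-g_1)$.

For (ii), put $\kappa=k_1/a$, $m=\dot\vartheta/\kappa$ and $x=(z_1,\,m+y_1,\,m-h)\tp$.
Then
\begin{equation}\label{eq:back}
    y_1=x_2-x_3-h,\qquad x_3=x_2-\vartheta,\qquad \dot\vartheta=\kappa(x_3+h).
\end{equation}
The first equation in~\eqref{eq:lagrange} reads $\dot x_2=-y_1-z_1-g_1/k_1$.
Together with $\dot x_1=y_1$ and $\dot x_3=\dot x_2-\dot\vartheta$, it gives
\begin{equation*}
    \dot x=(A-\kappa BB\tp)x+d,\qquad
    d=h\,(-1,\,1,\,1-\kappa)\tp-\frac{g_1}{k_1}(0,\,1,\,1)\tp .
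\end{equation*}
Here $|d|\leq C|x|/k_1+C_1\min\{1,|y_2|\}$.
For large $k_1$ we have $\kappa\geq6$, and Proposition~\ref{prop:riccati} shows that $V_1=x\tp Qx$ satisfies
\begin{equation}\label{eq:V1}
    \dot V_1\leq-\tfrac12|x|^2+C_1\min\{1,y_2^2\}.
\end{equation}
Fix such a $k_1$.
By~\eqref{eq:V1}, there is $V_*>0$, independent of $k_2$, such that every solution enters the set $\Omega=\{V_1\leq V_*\}$ and remains there.

For (iii), let $\beta=b^{-1/2}$.
Choose $c\in(0,\tfrac12]$ with $c\max\beta\leq1$, and set $\iota=\tfrac c4\min\beta$.
The variables $\xi=(r,f,\zeta)=(\sqrt b\,\dot y_2,\;y_2+\iota z_2,\;\iota z_2)$ satisfy
\begin{equation*}
    \dot r=-k_2\beta(\beta r+f)+\beta\nu,\qquad
    \dot f=\beta r+\iota(f-\zeta),\qquad
    \dot\zeta=\iota(f-\zeta).
\end{equation*}
The pair $(x,\xi)$ is a global system of coordinates that vanishes at the equilibrium.
For $k_2\geq1$, the quadratic form
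\begin{equation*}
    V_2=\frac{r^2+2crf}{2k_2}+\frac{f^2+\zeta^2}2
\end{equation*}
is positive definite, and
\begin{equation*}
    \dot V_2=-\beta^2r^2-c\beta^2rf-(c\beta-\iota)f^2-\iota\zeta^2+k_2\inv\big(\beta\nu(r+cf)+cr\dot f\,\big).
\end{equation*}
Since $c\beta^2|rf|\leq\tfrac12\beta^2r^2+\tfrac12c\beta f^2$, the first four terms sum to at most $-c_2|\xi|^2$, where $c_2>0$ depends only on the arm.
From~\eqref{eq:back}, $\dot y_1=\dot\vartheta-h'\dot y_2$ and the bound on $h$, we obtain $|\nu|\leq C_1(|x|+|x|^2+|\xi|)$.
On $\Omega$ we have $|x|^2\leq C_1|x|$.
For $\gamma>0$, it follows that
\begin{equation*}
    \dot V_2+\gamma\dot V_1\leq-(c_2-\gamma C_1)|\xi|^2-\tfrac\gamma2|x|^2+C_1k_2\inv(|x|^2+|\xi|^2)\qquad\text{on }\Omega .
\end{equation*}
The right-hand side is negative definite if we first take $\gamma$ small and then $k_2$ large.
Since $\Omega$ is an invariant neighborhood of the equilibrium that every solution enters, the claim follows.
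\end{proof}

\begin{remark}\label{rem:one}
For one joint, part (ii) with $h=y_2=0$ already proves global regulation.
For two joints, the design needs only bounds on the first two derivatives of $U$.
It does use the exact value of $\mu$, and we do not claim robustness with respect to this number.
\end{remark}

With a third joint, the free motion can be rich enough to exploit the lack of passivity noted in Remark~\ref{rem:ph}.

\begin{theorem}[divergence under integral action]\label{thm:div}
Consider a steerable arm with any potential, set point and constant load, and a controller~\eqref{eq:ctrl} with integral action.
Then there are $\omega>0$ and a closed loop solution with $|q(t)|\geq \exp(\omega t)$ for all large $t$.
\end{theorem}
\begin{proof}
We may assume that $(\hat A,\hat B,\hat C)$ is minimal, because every input-output trajectory of a minimal realization is also produced by any other realization.
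The argument has four parts.
\begin{enumerate}[(i)]
    \item We construct a slow spiral along which the controller delivers power and applies no torque to the first joint.
    \item We define a tracking error $\sigma$ whose boundedness keeps $p_1$ bounded and the speed high.
    \item We show that the moves of Proposition~\ref{prop:moves} persist at high speed.
    \item We select an infinite sequence of moves that keeps $\sigma$ bounded.
\end{enumerate}
There will be a small frequency $\delta$ and a large initial time $t_0$, which is chosen last.

\medskip\noindent\emph{Part (i).}
For $a,\delta\in(0,\tfrac12)$, let $\lambda=\delta(a+i)$ and $\hat u=(0,1,-i)\tp$.
By~\eqref{eq:integral}, we have $G(s)\inv=sK_I\inv+O(s^2)$.
For small $\delta$ we may thus define $\hat q=-G(\lambda)\inv\hat u$ and
\begin{equation*}
    (u_r,q_r,z_r)(t)=\Re\Big(\exp(\lambda t)\big(\hat u,\;\hat q,\;(\lambda I-\hat A)\inv\hat B\hat q\big)\Big).
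\end{equation*}
This triple solves~\eqref{eq:ctrl}, the first component of $u_r$ vanishes, and $|u_r(t)|=\rho(t):=\exp(a\delta t)$.
Moreover,
\begin{equation*}
    q_r=-K_I\inv\dot u_r+O(\delta^2\rho),\qquad
    \dot q_r=\delta^2\big(K_I\inv u_r+O((a+\delta)\rho)\big).
\end{equation*}
Put $F_r=u_r+K_D\dot q_r$.
The symmetric part of $K_I\inv$ is positive definite.
After fixing a small $a$, we therefore find $c,C_0>0$ such that, for all small $\delta$,
\begin{equation}\label{eq:ref}
\begin{aligned}
    F_r\tp\dot q_r&\geq4c\delta^2\rho^2, &\qquad |q_r|&\geq c\delta\rho,\\
    |\dot q_r|+|\ddot q_r|+|\dddot q_r|&\leq C_0\delta^2\rho, &\qquad |F_r|+|\dot F_r|&\leq C_0\rho .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Part (ii).}
For a closed loop solution, define
\begin{equation*}
    e=q-q_r,\qquad \tilde z=z-z_r,\qquad X=\big(\tilde z,\;p_1+(K_De)_1\big).
\end{equation*}
Let $\hat C_1$ and $K_{P,1}$ be the first rows of $\hat C$ and $K_P$.
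Since $u_{r,1}=0$, equation~\eqref{eq:balance} gives
\begin{equation}\label{eq:X}
    \dot X=\mathbf AX+\mathbf Be-\begin{bmatrix}0\\g_1(q)\end{bmatrix},\qquad
    \mathbf A=\begin{bmatrix}\hat A&0\\-\hat C_1&0\end{bmatrix},\quad
    \mathbf B=\begin{bmatrix}\hat B\\-K_{P,1}\end{bmatrix}.
\end{equation}
We claim that $(\mathbf A,\mathbf B)$ is controllable.
Otherwise, the Hautus test and the controllability of $(\hat A,\hat B)$ give a vector $\alpha$ with $\alpha\tp\hat A=\hat C_1$ and $\alpha\tp\hat B=K_{P,1}$.
The first row of $G(s)-sK_D$ then equals $s\alpha\tp(sI-\hat A)\inv\hat B$.
By minimality and~\eqref{eq:integral}, zero is a semi-simple eigenvalue of $\hat A$, so this row is bounded near $s=0$.
This contradicts the invertibility of $K_I$.

Choose $L$ such that $\mathbf A+\mathbf BL$ is asymptotically stable, and define
\begin{equation*}
    \sigma=e-LX,\qquad v=\sqrt{2T},\qquad E=T-e\tp F_r .
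\end{equation*}
Choose $d\geq1$ such that $\dot q\tp K_D\dot q\leq(d-1)T$ for all states, and put $c_1=\sqrt{c/(d+1)}$.
None of $L$, $d$ and $c_1$ depends on $\delta$.

Let $\sigma_*>0$ be given, and suppose that a solution satisfies
\begin{equation}\label{eq:hyp}
    X(t_0)=0,\qquad E(t_0)\geq2c_1^2\delta^2\rho(t_0)^2,\qquad |\sigma|\leq\sigma_*\ \text{ on }[t_0,t_1].
\end{equation}
We show that if $t_0$ is large, independently of $t_1$ and of the solution, then
\begin{equation}\label{eq:good}
    |X|,\ |e|,\ |p_1|\leq R\qquad\text{and}\qquad v\geq c_1\delta\rho(t)
\end{equation}
on $[t_0,t_1]$.
Here $R$ depends on $\sigma_*$, but not on $\delta$, $t_0$ or $t_1$.

The first three bounds follow by inserting $e=LX+\sigma$ into~\eqref{eq:X}, since $g$ is bounded.
For the last one, write the total force as
\begin{equation}\label{eq:force}
    \Phi:=u-g=F_r-K_D\dot q-(\hat C\tilde z+K_Pe+g).
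\end{equation}
The term in parentheses is bounded, so its product with $\dot q$ is at most $T+O(1)$ in modulus.
With~\eqref{eq:balance}, \eqref{eq:ref} and $T=E+O(\rho)$, we obtain
\begin{equation*}
    \dot E\geq F_r\tp\dot q_r-e\tp\dot F_r-dT-O(1)\geq4c\delta^2\rho^2-dE-O(\rho)\geq3c\delta^2\rho^2-dE
\end{equation*}
for large $t_0$.
Since $2a\delta\leq1$, the function $\tilde E=E-2c_1^2\delta^2\rho^2$ has derivative at least $-d\tilde E$ and stays nonnegative.
Using $T=E+O(\rho)$ once more gives~\eqref{eq:good}.

Let $\tau_*$ be the largest duration of a segment in Proposition~\ref{prop:moves}.
We now fix $\delta$ so small that the last bound in~\eqref{eq:good} implies
\begin{equation}\label{eq:slow}
    \frac{|\dot q_r|+|\ddot q_r|+|\dddot q_r|}{v}\leq\frac{C_0\delta}{c_1}\leq\frac1{2(1+\tau_*)} .
\end{equation}
Thus the power supplied by the controller keeps the arm much faster than the spiral.

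\medskip\noindent\emph{Part (iii).}
Introduce $\eta=p/v$, $\ell=\log v$, and a new time by $\mathrm d\tau=v\,\mathrm dt$.
Then $(q_2,q_3,\eta)\in\mathcal N$ and
\begin{equation}\label{eq:scaled}
\begin{aligned}
    \frac{\mathrm dq}{\mathrm d\tau}&=M\inv\eta, &\qquad
    \frac{\mathrm d\eta}{\mathrm d\tau}&=-\nabla_qT(q,\eta)+v^{-2}\big(\Phi-(\Phi\tp M\inv\eta)\eta\big),\\
    \frac{\mathrm de}{\mathrm d\tau}&=M\inv\eta-\frac{\dot q_r(t)}v, &\qquad
    \frac{\mathrm d}{\mathrm d\tau}(\ell,t,X)&=\big(v^{-2}\Phi\tp M\inv\eta,\;v\inv,\;v\inv\dot X\big).
\end{aligned}
\end{equation}
Here $\dot X$ and $\Phi$ are given by~\eqref{eq:X} and~\eqref{eq:force}, with $\dot q=vM\inv\eta$.
When we differentiate, we regard $q,\eta,e,\ell,t,X$ as independent variables.

Consider initial states with $t\geq t_0$ that satisfy~\eqref{eq:good}.
Within any fixed distance of these states, $\Phi$ and its first derivatives are $O(v)$, because $\rho=O(v)$.
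Hence~\eqref{eq:scaled} differs by $O(1/v)$ in $C^1$ from the \emph{comparison system} in which $(q,\eta)$ moves freely, $(\ell,t,X)$ is constant, and the equation for $e$ is retained.
By~\eqref{eq:slow}, the comparison system has uniformly bounded first and second derivatives.
By Gronwall's inequality, the two flows differ by $O(1/v)$ in $C^1$ for $0\leq\tau\leq\tau_*+1$.
Both $1/v$ and $\eta_1=p_1/v$ tend to zero uniformly as $t_0\to\infty$.

Extend the section of Proposition~\ref{prop:moves} to small values of $\eta_1$ by keeping $(q_2,q_3)$ and rescaling $(\eta_2,\eta_3)$ so as to stay in $\mathcal N$.
A state on this section is described by $(x,y)$ and
\begin{equation*}
    Z=(\eta_1,\ell,t,X,q_1,e).
\end{equation*}
We measure increments of $Z$ in the norm
\begin{equation*}
    \|Z\|=\max\big\{\Lambda|(\eta_1,\ell,t,X)|,\;\Lambda\inv|(q_1,e)|\big\}.
\end{equation*}

Along a move we have $\partial\bar x/\partial x\neq0$, since $f_i(\cdot,y)$ is a differentiable inverse.
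By the implicit function theorem, the cross form therefore persists under perturbations that are small in $C^1$.
For the comparison system, $x$ and $\bar y$ depend only on $(\bar x,y,\eta_1)$, and $(\eta_1,\ell,t,X)$ does not change.
The increments of $q_1$ and $e$ depend only on $(\bar x,y,\eta_1,\ell,t)$.
By~\eqref{eq:slow}, the first derivatives of all these functions have a bound that depends only on the arm.
In the norm above, the derivatives of $x$ and $\bar y$ with respect to $Z$, and all derivatives of the increment of $Z$, are thus $O(1/\Lambda)$.

We conclude that the following holds if $\Lambda$ exceeds a constant of the arm and $t_0$ is then taken large.
For $\bar x,y\in[-1,1]$ and initial states as above, each move of the closed loop has the form
\begin{equation}\label{eq:cross}
    x=f(\bar x,y,Z),\qquad \bar y=h(\bar x,y,Z),\qquad \bar Z=Z+\Psi(\bar x,y,Z),
\end{equation}
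where $|f|$, $|h|$, and the norms of the partial derivatives of $f,h,\Psi$ with respect to each of $\bar x,y,Z$ are at most $1/8$.

The increment of $X$ during a move is $O(1/v)$.
Using~\eqref{eq:slow} again, the increment $\Delta\sigma$ of $\sigma$ satisfies
\begin{equation}\label{eq:incr}
    |\Delta\sigma-\Delta|\leq1,
\end{equation}
where $\Delta$ is the displacement of the free segment with parameters $(\bar x,y)$.
Throughout the move, $\sigma$ stays within a distance $D_1$ of its initial value, where $D_1$ depends only on the arm.

\medskip\noindent\emph{Part (iv).}
We call a $C^1$ curve $x\mapsto(x,y(x),Z(x))$, $x\in[-1,1]$, of closed loop states \emph{horizontal} if $|y|\leq1$, $|\mathrm dy/\mathrm dx|\leq1$ and $\|\mathrm dZ/\mathrm dx\|\leq1$.
Along such a curve, $\sigma$ varies by at most $D_0=2\Lambda+2\|L\|_2/\Lambda$.

Suppose that the states on a horizontal curve satisfy $t\geq t_0$ and~\eqref{eq:good}, and select any move.
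For each $\bar x\in[-1,1]$, the map $x\mapsto f(\bar x,y(x),Z(x))$ is a contraction of $[-1,1]$ with constant $1/4$.
Its fixed point $x(\bar x)$ is $C^1$ and satisfies $|\mathrm dx/\mathrm d\bar x|\leq1/6$.
By~\eqref{eq:cross},
\begin{equation*}
    |\mathrm d\bar y/\mathrm d\bar x|\leq\tfrac18\big(1+\tfrac16+\tfrac16\big)=\tfrac16,\qquad
    \|\mathrm d\bar Z/\mathrm d\bar x\|\leq\tfrac16+\tfrac16 .
\end{equation*}
Hence the move carries a compact part of the curve onto another horizontal curve.

To obtain a first curve, take $y=0$, $t=t_0$, $z=z_r(t_0)$ and $q_1=q_{r,1}(t_0)$.
Lift the angles $(q_2,q_3)$ of the section continuously to $\RR^2$, starting within one period of those of $q_r(t_0)$.
Then $e$ and $\mathrm de/\mathrm dx$ are bounded by constants of the arm, and we may assume that these bounds are at most $D_1$ and $\Lambda$, respectively.
Let $v=v_0$ be constant and $\eta_1=-(K_De)_1/v_0$, so that $X=0$.
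For large $v_0$, this curve is horizontal, the first two conditions in~\eqref{eq:hyp} hold, and $|\sigma|\leq D_1$.

Define
\begin{equation*}
    D_2=D_0(1+D_1)+\tfrac12D_1^2\qquad\text{and}\qquad\sigma_*=D_2+2D_1 .
\end{equation*}
These constants do not depend on $R$ or $t_0$.
We use this $\sigma_*$ in part (ii), and then fix $t_0$ large enough for parts (ii) and (iii).

Assume inductively that we have reached a horizontal curve on which $|\sigma|\leq D_2+D_1$, and that $|\sigma|\leq\sigma_*$ along the solutions leading to it.
By part (ii), its states satisfy~\eqref{eq:good}.
Let $\sigma_0$ be the value of $\sigma$ at $x=0$, and apply the move that Proposition~\ref{prop:moves}(b) provides for $\sigma_0$.
By~\eqref{eq:incr}, we have $\sigma_0\tp\Delta\sigma\leq-|\sigma_0|$.
Since $|\sigma-\sigma_0|\leq D_0$ and $|\Delta\sigma|\leq D_1$, it follows that
\begin{equation*}
    |\sigma+\Delta\sigma|^2\leq|\sigma|^2-2|\sigma|+2D_2 .
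\end{equation*}
If $|\sigma|\geq D_2$, the move does not increase $|\sigma|$.
Otherwise, it ends with $|\sigma|\leq D_2+D_1$.
In both cases $|\sigma|\leq\sigma_*$ during the move, which completes the induction.

The points of the first curve that are carried onto the $j$th curve form a decreasing sequence of nonempty compact sets.
A common point yields a solution that performs infinitely many moves with $|\sigma|\leq\sigma_*$.
The durations of the moves in $\tau$ are bounded below, and $v$ is bounded on bounded intervals of $t$.
The moves therefore cover $[t_0,\infty)$.
By~\eqref{eq:ref} and~\eqref{eq:good},
\begin{equation*}
    |q(t)|\geq c\delta\exp(a\delta t)-R\qquad\text{for all }t\geq t_0,
\end{equation*}
and the claim holds for any $\omega\in(0,a\delta)$.
\end{proof}

\begin{remark}
Nothing was assumed about $K_P$ and $K_D$.
Linear viscous friction can be absorbed into $K_D$, so it does not prevent divergence.
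Filtered derivatives and the linear PI$^2$D controller of~\cite{OrtLK95} are also of the form~\eqref{eq:ctrl}.
The theorem is consistent with the semiglobal results, since the initial state of the diverging solution depends on the gains.
\end{remark}

\section{Applications to the Spherical Wrist}\label{sec:wrist}

It remains to find a steerable arm.
A spherical wrist has three revolute joints whose axes meet in one point, with consecutive axes perpendicular.
Its joint angles $q=(\varphi,\theta,\psi)$ are the Euler angles of the last link, whose angular velocity in the body frame is
\begin{equation*}
    \omega_1=\dot\varphi\sin\theta\sin\psi+\dot\theta\cos\psi,\quad
    \omega_2=\dot\varphi\sin\theta\cos\psi-\dot\theta\sin\psi,\quad
    \omega_3=\dot\varphi\cos\theta+\dot\psi .
\end{equation*}
Let the last link have principal moments $1+\varepsilon$, $1-\varepsilon$ and $1$ about the center of the wrist, and let the first link have moment $\varepsilon^2$ about its axis.
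For $0<\varepsilon<1/2$, these are moments of rigid bodies.
If we neglect the middle link for now, then
\begin{equation}\label{eq:wrist}
    2T=\varepsilon^2\dot\varphi^2+(1+\varepsilon)\omega_1^2+(1-\varepsilon)\omega_2^2+\omega_3^2 .
\end{equation}
The saddles we need occur at gimbal lock, where $\sin\theta=0$ and the light links spin while the last one is almost at rest.

\begin{theorem}[steerability of the wrist]\label{thm:wrist}
For all sufficiently small $\varepsilon>0$, the wrist~\eqref{eq:wrist} is steerable.
So is every arm with three joints whose kinematic and inertial parameters are sufficiently close to it.
This includes wrists in which all links have positive mass and positive definite inertia tensors.
\end{theorem}
\begin{proof}
Define
\begin{equation*}
    \alpha=1+\varepsilon\cos2\psi,\qquad
    \beta=\frac{\sin2\psi\sin\theta}{\alpha},\qquad
    N=\varepsilon^2+\frac{(1-\varepsilon^2)\sin^2\theta}{\alpha}.
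\end{equation*}
Completing the square in~\eqref{eq:wrist} gives
\begin{align*}
    2T&=\alpha(\dot\theta+\varepsilon\beta\dot\varphi)^2+(\dot\psi+\dot\varphi\cos\theta)^2+N\dot\varphi^2\\
    &=\frac{p_\theta^2}{\alpha}+p_\psi^2+\frac{(p_\varphi-\varepsilon\beta p_\theta-p_\psi\cos\theta)^2}{N}.
\end{align*}
We set $p_\varphi=0$ and $p_\psi=\varepsilon w$.
The free flow on $\mathcal N_0$ is then given by
\begin{equation}\label{eq:reduced}
    2T=\frac{p_\theta^2}\alpha+\varepsilon^2w^2+\frac{\varepsilon^2}N(w\cos\theta+\beta p_\theta)^2=1
\end{equation}
together with
\begin{equation*}
    \dot\theta=\partial_{p_\theta}T,\qquad \dot p_\theta=-\partial_\theta T,\qquad
    \varepsilon\dot\psi=\partial_wT,\qquad \varepsilon\dot w=-\partial_\psi T .
\end{equation*}
It commutes with the maps $\theta\mapsto\theta+\pi$ and $(\theta,p_\theta)\mapsto(-\theta,-p_\theta)$, and it is reversed by $(\theta,w)\mapsto(\pi-\theta,-w)$.
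For $j\in\{-1,1\}$, it has the periodic orbits $\Gamma_0^j$ and $\Gamma_\pi^j$ given by
\begin{equation*}
    \theta=0\ \text{ or }\ \theta=\pi,\qquad p_\theta=0,\qquad w=j(1+\varepsilon^2)^{-1/2}.
\end{equation*}

We first study the flow near $\theta=0$.
Put $\theta=\varepsilon x$ and rescale time by $\varepsilon$.
The resulting system is canonical in $(x,p_\theta)$ and $(\psi,w)$ and extends smoothly to $\varepsilon=0$, where
\begin{equation*}
    2T=p_\theta^2+\frac{w^2}{1+x^2}.
\end{equation*}
In this limit, $w$ is constant and $\ddot x=w^2x/(1+x^2)^2$.
Hence the orbit $x=p_\theta=0$, $w=j$ is a saddle.
One branch of its unstable manifold is given by $w=j$, $x>0$ and $p_\theta=x/\sqrt{1+x^2}$.
By (F1), $\Gamma_0^j$ is a saddle for small $\varepsilon$.
Moreover, for every fixed $L>0$, its unstable manifold crosses $\{\theta=\varepsilon L,\ p_\theta>0\}$ in a graph $w(\psi)$ that tends to the constant $j$ in $C^1$ as $\varepsilon\to0$.

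Next, we follow this graph through the region $\varepsilon L\leq\theta\leq\pi/2$, $|w|\leq4$.
There, $\varepsilon^2/N$ and its first two derivatives with respect to $\psi$ are $O(\varepsilon^2/\theta^2)$, and $\varepsilon^2/\theta^2\leq L^{-2}$.
For large $L$, we can thus solve~\eqref{eq:reduced} for its positive root
\begin{equation*}
    p_\theta=P(\theta,\psi,w)=1+\tfrac\varepsilon2\cos2\psi+O(\varepsilon^2/\theta^2).
\end{equation*}
The error bound holds in $C^2$ with respect to $(\psi,w)$, uniformly in $\varepsilon$ and $L$.
Since $\dot\theta>0$ on this branch, we may use $\theta$ as time and obtain
\begin{equation*}
    \frac{\mathrm d\psi}{\mathrm d\theta}=-\frac{\partial_wP}\varepsilon=O(\varepsilon/\theta^2),\qquad
    \frac{\mathrm dw}{\mathrm d\theta}=\frac{\partial_\psi P}\varepsilon=-\sin2\psi+O(\varepsilon/\theta^2),
\end{equation*}
with errors measured in $C^1$.
The integral of $\varepsilon/\theta^2$ over $[\varepsilon L,\pi/2]$ is at most $1/L$.
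By Gronwall's inequality, solutions starting with $|w|\leq2$ stay in the region, and the transition map to $\theta=\pi/2$ differs from
\begin{equation*}
    (\psi,w)\mapsto\big(\psi,\;w-\tfrac\pi2\sin2\psi\big)
\end{equation*}
by $O(1/L+\varepsilon L)$ in $C^1$.

Take $L$ large and then $\varepsilon$ small.
In the section $\{\theta=\pi/2,\ p_\theta>0\}$, the manifold $W^u(\Gamma_0^j)$ then contains a curve as close as we wish, in $C^1$, to $w=j-\tfrac\pi2\sin2\psi$.
By the reversing symmetry, $W^s(\Gamma_\pi^k)$ contains a curve equally close to $w=k+\tfrac\pi2\sin2\psi$ for each $k\in\{-1,1\}$.
The limiting curves meet where
\begin{equation*}
    \sin2\psi=\frac{j-k}\pi\in\Big\{0,\pm\frac2\pi\Big\}.
\end{equation*}
Since $2/\pi<1$, these intersections exist and are transverse.
Therefore $\Gamma_0^j\to\Gamma_\pi^k$ for all $j,k$, along orbits on which $\theta$ increases by $\pi$.
The two other symmetries give such connections from $\Gamma_\pi^k$ to $\Gamma_0^j$, as well as connections in both directions on which $\theta$ decreases by $\pi$.
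By (F3), there are two further saddles whose displacements have $\theta$-components $2\pi$ and $-2\pi$.
By (F2), all six saddles are connected to each other.

On $\Gamma_0^j$ and $\Gamma_\pi^j$ we have $\dot\varphi=-\varepsilon^{-2}p_\psi\cos\theta$ and $\dot\psi=(1+\varepsilon^{-2})p_\psi$.
Their displacements are thus
\begin{equation*}
    2\pi j\,\Big(\frac{-1}{1+\varepsilon^2},\,0,\,1\Big)\qquad\text{and}\qquad
    2\pi j\,\Big(\frac{1}{1+\varepsilon^2},\,0,\,1\Big).
\end{equation*}
The convex hull of these four vectors is a neighborhood of the origin in the plane $\theta=0$.
The remaining two displacements lie on opposite sides of this plane, so the wrist is steerable.

Finally, $M$ depends smoothly on the parameters of the arm and is independent of $q_1$ for all their values.
By (F1), the saddles, the transverse connections and the condition on the convex hull persist under small changes of the parameters.
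\end{proof}

We can now answer the question posed in Section~\ref{sec:main}.

\begin{corollary}\label{cor:final}
Every arm with $n$ revolute joints can be globally regulated by a linear PID controller with positive definite gains if and only if $n\leq2$.
For each $n\geq3$, there is an arm that has an exponentially diverging solution for all $K_P$, all $K_D$, and all $K_I$ with $K_I+K_I\tp\succ0$.
\end{corollary}
\begin{proof}
The cases $n\leq2$ are Theorem~\ref{thm:two} and Remark~\ref{rem:one}.
The case $n=3$ follows from Theorems~\ref{thm:div} and~\ref{thm:wrist}.

For $n>3$, mount a steerable wrist on a stack of $n-3$ balanced discs that all turn about its first axis.
Use the absolute angles of the discs and of the first wrist link as coordinates.
This linear change transforms the gains by a congruence.
It also decouples the discs, which have a constant inertia matrix $M_0$, from the wrist.
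After removing the load by a shift of $z$, the discs and the PID controller together form a linear controller for the wrist.
It has the form~\eqref{eq:ctrl} if we take as states $z$, the disc angles, and the disc components of $p+K_Dq$.
With $G$ partitioned accordingly, its transfer function is
\begin{equation*}
    G_{22}-G_{21}(s^2M_0+G_{11})\inv G_{12}=s\inv\tilde K_I+O(1),
\end{equation*}
where $\tilde K_I$ is a Schur complement of $K_I$.
Since $\tilde K_I\inv$ is a diagonal block of $K_I\inv$, the symmetric part of $\tilde K_I$ is positive definite.
Hence Theorem~\ref{thm:div} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Linear PID control can be made globally stable for every revolute arm with two joints, because suitable gains turn the first loop into a \pH{} system with a constant Hamiltonian and a bounded input.
From three joints on, there are arms for which no choice of gains with positive definite integral gain succeeds.
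Their free motion can follow a slow spiral at high internal speed, and the integrator supplies the energy that the damping removes.
For such arms, the restriction to semiglobal stability in the classical results cannot be removed.

Our proof produces diverging solutions but gives no estimate for the measure of their initial states.
It would be interesting to know how large this set is, and whether wrists with moderate inertia ratios are steerable as well.
For two joints, a natural next question is whether global regulation is always possible with diagonal gains, or without exact knowledge of~$\mu$.

\begin{thebibliography}{10}

\bibitem{AlvCK00}
{\sc J.~Alvarez-Ramirez, I.~Cervantes, and R.~Kelly}, {\em {PID} regulation of robot manipulators: Stability and performance}, Systems \& Control Letters, 41 (2000), pp.~73--83.

\bibitem{AriM84}
{\sc S.~Arimoto and F.~Miyazaki}, {\em Stability and robustness of {PID} feedback control for robot manipulators of sensory capability}, in Robotics Research: The First International Symposium, MIT Press, 1984, pp.~783--799.

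\bibitem{BraG08}
{\sc N.~Br\"annstr\"om and V.~Gelfreich}, {\em Drift of slow variables in slow-fast {Hamiltonian} systems}, Physica D, 237 (2008), pp.~2913--2921.

\bibitem{BreK22}
{\sc T.~Breiten and A.~Karsai}, {\em Structure-preserving $\mathcal{H}_\infty$ control for port-{Hamiltonian} systems}, arXiv preprint 2206.08706, 2022.

\bibitem{BreMS22}
{\sc T.~Breiten, R.~Morandin, and P.~Schulze}, {\em Error bounds for port-{Hamiltonian} model and controller reduction based on system balancing}, Computers \& Mathematics with Applications, 116 (2022), pp.~100--115.

\bibitem{GelT08}
{\sc V.~Gelfreich and D.~Turaev}, {\em Unbounded energy growth in {Hamiltonian} systems with a slowly varying parameter}, Communications in Mathematical Physics, 283 (2008), pp.~769--794.

\bibitem{Har60}
{\sc P.~Hartman}, {\em On local homeomorphisms of {Euclidean} spaces}, Bolet\'in de la Sociedad Matem\'atica Mexicana, 5 (1960), pp.~220--241.

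\bibitem{KatH95}
{\sc A.~Katok and B.~Hasselblatt}, {\em Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Kel98}
{\sc R.~Kelly}, {\em Global positioning of robot manipulators via {PD} control plus a class of nonlinear integral actions}, IEEE Transactions on Automatic Control, 43 (1998), pp.~934--938.

\bibitem{KelSL05}
{\sc R.~Kelly, V.~Santib\'a\~nez, and A.~Lor\'ia}, {\em Control of Robot Manipulators in Joint Space}, Springer, 2005.

\bibitem{LorLN00}
{\sc A.~Lor\'ia, E.~Lefeber, and H.~Nijmeijer}, {\em Global asymptotic stability of robot manipulators with linear {PID} and {PI$^2$D} control}, Stability and Control: Theory and Applications, 3 (2000), pp.~138--149.

\bibitem{LozJ88}
{\sc R.~Lozano-Leal and S.~Joshi}, {\em On the design of the dissipative {LQG}-type controllers}, in Proceedings of the 27th IEEE Conference on Decision and Control, 1988, pp.~1645--1646.

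\bibitem{OrtLK95}
{\sc R.~Ortega, A.~Lor\'ia, and R.~Kelly}, {\em A semiglobally stable output feedback {PI$^2$D} regulator for robot manipulators}, IEEE Transactions on Automatic Control, 40 (1995), pp.~1432--1436.

\bibitem{RomDO13}
{\sc J.~G. Romero, A.~Donaire, and R.~Ortega}, {\em Robust energy shaping control of mechanical systems}, Systems \& Control Letters, 62 (2013), pp.~770--780.

\bibitem{Shi67}
{\sc L.~P. Shilnikov}, {\em On a {Poincar\'e--Birkhoff} problem}, Mathematics of the USSR-Sbornik, 3 (1967), pp.~353--371.

\bibitem{TakA81}
{\sc M.~Takegaki and S.~Arimoto}, {\em A new feedback method for dynamic control of manipulators}, Journal of Dynamic Systems, Measurement, and Control, 103 (1981), pp.~119--125.

\bibitem{ZhaG22}
{\sc C.~Zhao and L.~Guo}, {\em Towards a theoretical foundation of {PID} control for uncertain nonlinear systems}, Automatica, 142 (2022), 110360.

\bibitem{ZhaZG26}
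{\sc C.~Zhao, J.~Zhu, and L.~Guo}, {\em On global regulatability of robot manipulators by classical {PID}}, preprint, 2026. Quoted from memory; bibliographic details not verified.

\end{thebibliography}

\end{document}
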